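\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\Ind}\nolimits}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bd}{\partial}

\title[A higher independence theorem]{A higher independence theorem for simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

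\begin{document}

\begin{abstract}
We determine the finite simplicial complexes $K$ such that, in every simple theory, every independent system of models indexed by $K$ over a model has an amalgam. They are the complexes whose minimal non-faces have at most three vertices; in particular, all flag complexes qualify. Without a base model, the only obstruction is a homotopy class in the classifying space of the category of models. We deduce that all homotopy groups of this space are compact Hausdorff groups, and we identify the amalgamation property that its homology measures.
\end{abstract}

\maketitle

The independence theorem of Kim and Pillay \cite{KP} says that, in a simple theory, independent types over a model can be amalgamated along the boundary of a triangle. In a stable theory, independent systems of models of any shape can be amalgamated (Shelah \cite{Sh}; see also \cite{DKM}). In a simple theory this already fails for the boundary of a tetrahedron, as the generic tetrahedron-free hypergraph shows. Higher amalgamation has therefore been studied as an extra hypothesis on a simple theory, for instance in \cite{DKM, KKT, Hr}. Ulrich \cite{Ul} considered amalgamation of models along arbitrary shapes, and recorded both the positive case of the triangle and the hypergraph counterexamples.

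Goodrick, Kim and Kolesnikov \cite{GKK} introduced homology groups in order to measure the failure of amalgamation. For a strong type in a stable theory, the first obstruction is a profinite abelian homology group \cite{GKK, GKK2}. They left open what homology measures in unstable theories. It is not $n$-amalgamation, since the tetrahedron-free hypergraph has trivial homology. A parallel problem arose in the work of Campion, Cousins and Ye \cite{CCY}, who showed that the Lascar group is the fundamental group of the classifying space $|\Mod(T)|$ of the category of models. They asked whether the higher homotopy groups are related to amalgamation. Campion and Ye \cite{CY} then found that $\pi_2=\mathbb{Z}$ for the dense circular order, and asked again what such groups mean.

In this paper we show that every simple theory satisfies an independence theorem in all dimensions, provided that the shape of the problem is chosen correctly. Call a finite complex \emph{almost flag} if its minimal non-faces have at most three vertices. This covers the clique complex of any graph, and hence every barycentric subdivision. The main result, Theorem~\ref{main}, says that over a model \emph{every independent system of models on an almost flag complex has an amalgam}, and that no other complex has this property in all simple theories. To our knowledge, even the case of the octahedron is new.

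Section~1 contains the basic facts on independent systems, and Section~2 proves the main theorem. The key observation is that a failure to fill a tetrahedron can be confined to one face, and can then be moved to any other face. This lets us correct an auxiliary vertex step by step, and the argument can be repeated in families.

In Section~3 we remove the base model: a system on an almost flag complex has an amalgam if and only if it is null-homotopic in $|\Mod(T)|$. Section~4 deduces that $\pi_n|\Mod(T)|$ is a compact Hausdorff group for every $n\geq 1$. The case $n=1$ is the known fact that simple theories are $G$-compact. In Section~5 we apply the chain complex of \cite{GKK} to systems of models. When the Lascar group is trivial, its homology vanishes up to degree $n$ exactly when all almost flag problems of dimension at most $n$ can be solved, and the first nonzero group is compact. Section~6 gives examples showing that the hypotheses are needed.

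Our systems carry a model on every face, and the proofs use this. We do not compute the groups $H_n(p)$ of an arbitrary strong type, whose simplices carry only algebraic closures; Remark~\ref{closed} explains what our results say about such simplices. Background on simple theories can be found in \cite{Wa}.

\section{Independent systems of models}

Throughout the paper, $T$ is a complete simple theory and $\ind$ is nonforking independence. The category of models of $T$ and elementary embeddings is $\Mod(T)$. The notion of an independent system goes back to \cite[Chapter XII]{Sh}. We prove the facts we need, in the form in which we use them.

\subsection{Basic definitions and facts}

A \emph{complex} is a finite family $K$ of finite sets which contains $\emptyset$ and is closed under subsets. Its vertex set is $V(K)$, and $K^+$ is the poset of its nonempty faces. A finite set $u$ also denotes the complex of all its subsets, $\bd u$ is the complex of its proper subsets, and we write $x$ for $\{x\}$. The \emph{join} of two complexes with disjoint vertex sets is $K*L=\{u\cup v: u\in K,\ v\in L\}$.

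Let $\Sigma_j$ be the join of $j$ complexes of the form $\bd\{p,p'\}$, with $\Sigma_0=\{\emptyset\}$. Thus $\Sigma_j$ is a $(j-1)$-sphere, the boundary of a cross-polytope, and $\Sigma_3$ is the octahedron.

\begin{definition}
A \emph{minimal non-face} of $K$ is a set $\nu\subseteq V(K)$ with $\nu\notin K$ and $\bd\nu\subseteq K$. The complex $K$ is \emph{flag} if its minimal non-faces all have two elements, and \emph{almost flag} if they all have at most three.
\end{definition}

Both classes are closed under joins, links and induced subcomplexes.

\begin{definition}
Let $(A_u)_{u\in K}$ be an increasing family of subsets of a model. For a subcomplex $I$, put $A_I=\bigcup_{u\in I}A_u$. The family is \emph{independent} if $A_I\ind_{A_{I\cap J}}A_J$ for all subcomplexes $I,J$ of $K$.
\end{definition}

\begin{lemma}\label{calculus}
Let $(A_u)_{u\in K}$ be an increasing family of subsets of a model.
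\begin{enumerate}
\item Suppose that it is independent, that $u\in K$, and that $B\ind_{A_u}A_K$. Then it remains independent when $B$ is added to each $A_w$ with $w\supseteq u$.
\item Suppose that $K=I\cup J$, that the subfamilies on $I$ and on $J$ are independent, and that $A_I\ind_{A_{I\cap J}}A_J$. Then the whole family is independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take subcomplexes $I,J$ and put $D=A_{I\cap J}$. If neither contains $u$, nothing changes. If $u\in I$, then $B\ind_{A_I}A_J$, so $A_IB\ind_D A_J$ by transitivity. This is what is required if $u\notin J$. If $u\in J$, base monotonicity gives $A_IB\ind_{DB}A_JB$.

(2) Add the faces $u\in J\setminus I$ to $I$ in order of increasing size. Let $J_0$ consist of $I\cap J$ and the faces added before $u$. Then $A_u\ind_{A_{\bd u}}A_{J_0}$ and $A_u\ind_{A_{J_0}}A_I$, so $A_u\ind_{A_{\bd u}}A_{I\cup J_0}$. The family on $I\cup J_0$ stays independent if we assign the set $A_{\bd u}$ to the new face $u$. Now apply (1) with $B=A_u$.
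\end{proof}

\begin{definition}
A \emph{diagram} on a poset is a functor from it to $\Mod(T)$. A diagram on a complex $K$ is a diagram on $K^+$.

A \emph{system} on $K$ is a diagram $M$ on $K$ together with a base $M_\emptyset$, which is either empty or a model compatibly embedded in all the $M_u$. We require that, for each $w\in K$, the images of the $M_u$ with $u\subseteq w$ form an independent family in $M_w$. The system is \emph{based} if $M_\emptyset$ is a model.

An \emph{amalgam} of $M$ is an extension of $M$ to a system on the full simplex $V(K)$. The complex $K$ is \emph{amalgamable} (in $T$) if every based system on $K$ has an amalgam.
\end{definition}

We treat the embeddings into any one model as inclusions, and we freely replace systems by isomorphic copies. Independence is checked one face at a time. So the union of two systems that agree on their common faces is a system.

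\subsection{Building systems}

Ultrapowers and ultraproducts of diagrams are taken face by face. We use two standard facts. Every elementary extension of a model $N$ embeds over $N$ into an ultrapower $N^\U$. And if $N\prec N'$, then $N^\U\ind_N N'$ in $(N')^\U$, by finite satisfiability.

\begin{lemma}\label{thicken}
Let $N$ be a diagram on $K$, and let $A_u\subseteq N_u$ be subsets respected by the embeddings. Let $A_\emptyset$ be empty, or a model compatibly embedded in all of them. Suppose that $(A_u)_{u\subseteq w}$ is independent in $N_w$ for each $w\in K^+$. Let $K_0$ be a subcomplex such that $A_u\prec N_u$ for $u\in K_0^+$.

Then there are an iterated ultrapower $N^*$ of $N$ and a system $M$ on $K$ such that $A_u\subseteq M_u\prec N^*_u$ for $u\in K^+$, and $M_u=A_u$ for $u\in K_0$.
\end{lemma}

\begin{proof}
Treat the faces $u\notin K_0$ in order of increasing size. Choose a model $B\supseteq A_u$ with $B\ind_{A_u}N_u$, inside some ultrapower $N_u^\U$. For $w\supseteq u$ we have $B\ind_{N_u}N_w$, and hence $B\ind_{A_u}N_w$. Replace $N$ by $N^\U$, and add $B$ to each $A_w$ with $w\supseteq u$. Independence is preserved by Lemma~\ref{calculus}(1). The set at $u$ is now the model $B$, and later steps do not change it.
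\end{proof}

\begin{corollary}\label{extend}
Let $M$ be a system on $K_0\subseteq K$ and let $N$ be a diagram on $K$. Suppose we have compatible embeddings $M_u\to N_w$ for $u\in K_0$ and $u\subseteq w\in K^+$, such that $(M_u: u\in K_0,\ u\subseteq w)$ is independent in $N_w$ for every $w$. Then $M$ extends to a system on $K$ inside an iterated ultrapower of $N$.

In particular, a system has an amalgam if and only if its models can be compatibly embedded in a single model as an independent family.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{thicken} to $A_w=\bigcup\{M_u:u\in K_0,\ u\subseteq w\}$. For the last statement, take $N$ constant.
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $M$ is a based system on $K$ and $M_x\succ M_\emptyset$, then $M$ extends to a system on $x*K$ with the model $M_x$ at $x$.
\item An induced subcomplex of an amalgamable complex is amalgamable.
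\item If $K$ is amalgamable and $C$ is a nonempty simplex, then every system on $C*K$, based or not, has an amalgam.
\item If $|\sigma|=3$, then $\bd\sigma$ is amalgamable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Embed $M_x$ in some $M_\emptyset^\U$ over $M_\emptyset$, and put $N_u=N_{x\cup u}=M_u^\U$. Then $M_x\ind_{M_\emptyset}M_u$. Apply Lemma~\ref{calculus}(2) and Corollary~\ref{extend}.

(2) A based system on the subcomplex induced on $V_0$ extends to the whole complex by the rule $M_w=M_{w\cap V_0}$.

(3) The localization $u\mapsto M_{C\cup u}$ is a based system on $K$. Embed it in a model as an independent family. Then $(M_v)_{v\in C*K}$ is independent as well. To see this, attach the simplices $C\cup u$ in order of increasing size, using Lemma~\ref{calculus}(2).

(4) Let $\sigma=\{a,b,d\}$. By the independence theorem over $M_\emptyset$, we can place $M_a,M_b,M_d$ independently over $M_\emptyset$ with the three prescribed types of pairs. Embed the three edge models in turn, each independent over its two vertex models from everything placed before. The resulting family is independent by Lemma~\ref{calculus}(2).
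\end{proof}

\section{Amalgamation over a model}

This section is devoted to the main result.

\begin{theorem}\label{main}
A complex is amalgamable in every simple theory if and only if it is almost flag.
\end{theorem}

The ``only if'' direction is Example~\ref{cliquefree}. For the other direction, the central case is $\Sigma_j*\bd\sigma$, where $\sigma$ always denotes a three-element set. In this section all systems are based.

\begin{definition}
Let $M$ be a system on $K$, and let $x$ be a new vertex. A \emph{section over} a subcomplex $K'$ is a system on $x*K'$ extending $M\restriction K'$. Two sections \emph{agree on} $K''$ if they have the same restriction to $x*K''$.
\end{definition}

\subsection{Moving a section around a tetrahedron}

Throughout this subsection, \textbf{$J$ is a complex such that $J*\bd\sigma$ is amalgamable}. By Lemma~\ref{basic}(3), if $C$ is any simplex (possibly empty) and $|\tau|=3$, then every system on $C*J*\bd\tau$ extends to $C*J*\tau$. We call this \emph{filling $\tau$ over $C*J$}. On a first reading one may take $J=\{\emptyset\}$.

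\begin{lemma}\label{glue}
Let $M$ be a system on $J*w$, where $w=u\cup v$ is a simplex. Sections over $J*u$ and $J*v$ that agree on $J*(u\cap v)$ have a common extension to a section over $J*w$.
\end{lemma}

\begin{proof}
Write $u\setminus v=\{c_1,\dots,c_r\}$ and $v\setminus u=\{c'_1,\dots,c'_s\}$, and put
$$w_{ik}=(u\cap v)\cup\{c_1,\dots,c_i\}\cup\{c'_1,\dots,c'_k\}.$$
Sections over $J*w_{ik}$ are given when $i=0$ or $k=0$. We build the others, compatibly, by induction on $i+k$. The sections over $J*w_{i-1,k}$ and $J*w_{i,k-1}$, together with $M\restriction J*w_{ik}$, form a system on $w_{i-1,k-1}*J*\bd\{x,c_i,c'_k\}$. Fill this triangle.
\end{proof}

The next lemma is the key point. A tetrahedral shell need not have a filling. But if it has one section, then it has as many as one could hope for.

\begin{lemma}[Shell lemma]\label{shell}
Let $|\theta|=4$, and let $M$ be a system on $J*\bd\theta$ that has a section $y$ over $J*\bd\theta$. Let $u\subsetneq\theta$. Then every section $z$ over $J*u$ that agrees with $y$ on $J$ extends to a section over $J*\bd\theta$.
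\end{lemma}

\begin{proof}
We first show how to change a section on one triangle while keeping it on another.

\begin{claim}\label{move}
Let $\varphi\neq\varphi'$ be three-element subsets of $\theta$, and let $y'$ be a section over $J*\varphi'$ that agrees with $y$ on $J*(\varphi\cap\varphi')$. Then some section over $J*\bd\theta$ agrees with $y$ on $J*\varphi$ and with $y'$ on $J*\varphi'$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $c$ be the vertex of $\theta$ outside $\varphi$, so that $\bd\theta=(c*\bd\varphi)\cup\varphi$. Restrict $y$ to $\{x,c\}*J*\bd\varphi$, and fill $\varphi$ over $\{x,c\}*J$. This gives a system $R$ on $x*J*\theta$.

Let $M'=R\restriction J*\theta$. It may differ from $M$ at faces containing $\varphi$, but it agrees with $M$ on $J*c*\bd\varphi$, and in particular on $J*\varphi'$. So $R\restriction x*J*\varphi$ and $y'$ are both sections for $M'$, and they agree on $J*(\varphi\cap\varphi')$. By Lemma~\ref{glue}, they extend to a section $R'$ for $M'$ over $J*\theta$.

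On $x*J*\bd\varphi$ we have $R'=R=y$. We can therefore put the original triangle back: take $R'$ on $x*J*c*\bd\varphi$, and $y$ on $x*J*\varphi$. The union is a section for $M$, as required.
\end{proof}

Now we argue by induction on $|u|$, the case $u=\emptyset$ being trivial. Pick $c\in u$. We may assume that $y$ agrees with $z$ on $J*(u\setminus c)$. Let $\varphi=\theta\setminus c$, and let $\varphi'$ be a three-element subset of $\theta$ containing $u$. By Lemma~\ref{glue}, there is a section $y'$ over $J*\varphi'$ that extends $z$ and agrees with $y$ on $J*(\varphi'\setminus c)$. Since $\varphi'\setminus c=\varphi\cap\varphi'$, the Claim applies.
\end{proof}

We will use this through the following consequence for bipyramids.

\begin{lemma}\label{bipyramid}
Let $F=\bd\{p,p'\}$, and let $M$ be a system on $J*F*\bd\sigma$ that has a section $y$ over $J*F*\bd\sigma$.
\begin{enumerate}
\item Every section $z$ over $J*F$ that agrees with $y$ on $J$ extends to a section over $J*F*\bd\sigma$.
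\item Suppose that $y\restriction x*J$ is obtained from $M\restriction p'*J$ by renaming $p'$ as $x$. Then $M$ extends to a system on $J*\{p,p'\}*\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict $y$ to $\{x,p'\}*J*\bd\sigma$ and fill $\sigma$, obtaining a system $R$ on $\{x,p'\}*J*\sigma$. Put $\theta=\sigma\cup\{p\}$. Then $M$ and $R$ give a system $M^+$ on $J*(\bd\theta\cup(p'*\sigma))$ extending $M$. Also $y$ and $R$ give a section for $M^+$ over $J*\bd\theta$. So the shell lemma applies.

(1) By the shell lemma, the part of $z$ over $J*p$ extends to a section $z'$ over $J*\bd\theta$. By Lemma~\ref{glue}, the part of $z'$ over $J*\sigma$ and the part of $z$ over $J*p'$ extend to a section over $J*p'*\sigma$. Take its union with $z'$, and restrict to $x*J*F*\bd\sigma$.

(2) Rename $p'$ as $x$ in $M^+\restriction J*p'*\sigma$. The result is a section over $J*\sigma$ that agrees with $y$ on $J$. By the shell lemma, it extends to a section over $J*\bd\theta$. Restrict this to $\{x,p\}*J*\bd\sigma$, fill $\sigma$ over $\{x,p\}*J$, and rename $x$ as $p'$. The system obtained agrees with $M$ on both $J*p*\bd\sigma$ and $J*p'*\bd\sigma$.
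\end{proof}

\subsection{Cross-polytopes}

Lemma~\ref{basic}(1) always provides a section, but in general not one satisfying the hypothesis of Lemma~\ref{bipyramid}(2). We correct it on one factor of the join at a time, letting each factor in turn play the role of $F$.

\begin{proposition}\label{cross}
For every $j\geq 0$, the complex $\Sigma_j*\bd\sigma$ is amalgamable.
\end{proposition}

\begin{proof}
The case $j=0$ is Lemma~\ref{basic}(4). Assume the statement for $j$. By Lemma~\ref{basic}(2), it holds for all smaller indices, and $\Sigma_j$ is amalgamable.

Let $M$ be a system on $K=F_1*\dots*F_{j+1}*\bd\sigma$, where each $F_i$ consists of two points and $F_{j+1}=\bd\{p,p'\}$. Put $S_i=F_1*\dots*F_i$. Let $z$ be the section over $S_j$ obtained from $M\restriction p'*S_j$ by renaming $p'$ as $x$.

\begin{claim}
For each $i\leq j$, there is a section $y_i$ over $K$ that agrees with $z$ on $S_i$.
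\end{claim}

\begin{proof}[Proof of Claim]
For $i=0$ use Lemma~\ref{basic}(1). Suppose that $1\leq i\leq j$ and that $y_{i-1}$ is given. Let $J$ be the join of all $F_l$ with $l\neq i$, so that $J\cong\Sigma_j$.

Fix a vertex $q$ of $F_i$. We have compatible systems on $J*q$, on $J*x$ and on $S_{i-1}*\{x,q\}$, coming from $M$, $y_{i-1}$ and $z$ respectively. We extend their union to $J*\{x,q\}$ one factor at a time. Suppose it has been extended to $J_0*\{x,q\}$, where $J_0\supseteq S_{i-1}$ is a join of some factors of $J$. If $F_l$ is a further factor of $J$, fill the triangle $\{x,q,g\}$ over $J_0$ for each of the two vertices $g$ of $F_l$. This is possible by the induction hypothesis, and it extends the system to $J_0*F_l*\{x,q\}$.

Doing this for both vertices $q$, we get a section over $J*F_i$ that agrees with $y_{i-1}$ on $J$ and with $z$ on $S_{i-1}*F_i=S_i$. Since $K=J*F_i*\bd\sigma$, Lemma~\ref{bipyramid}(1) extends it to a section $y_i$ over $K$.
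\end{proof}

Now apply Lemma~\ref{bipyramid}(2) with $J=S_j$ and $y=y_j$. It extends $M$ to $S_j*\{p,p'\}*\sigma$, which is amalgamable by Lemma~\ref{basic}(3).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proposition}\label{flag}
If $L$ is flag, then $\Sigma_j*L*\bd\sigma$ is amalgamable for every $j$. In particular, $L*\bd\sigma$ and $L$ are amalgamable.
\end{proposition}

\begin{proof}
We use induction on the number of vertices of $L$, and then on the number of its missing edges, for all $j$ at once. If $L$ is a simplex, use Proposition~\ref{cross} and Lemma~\ref{basic}(3).

Otherwise let $v,w$ be non-adjacent vertices, and let $L'$ be the subcomplex induced on their common neighbors. The subcomplex
$$\Sigma_j*\bd\{v,w\}*L'*\bd\sigma\ \cong\ \Sigma_{j+1}*L'*\bd\sigma$$
is amalgamable, since $L'$ has fewer vertices. So a system on $\Sigma_j*L*\bd\sigma$ extends to $\Sigma_j*L''*\bd\sigma$, where $L''=L\cup(\{v,w\}*L')$. The complex $L''$ is flag and has one missing edge fewer than $L$.

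The last statement follows from Lemma~\ref{basic}(2).
\end{proof}

To allow missing triangles, we cover $L$ by flag complexes and take a limit. The covers are modeled on the shift graphs of Erd\H{o}s and Hajnal, which contain no triangle.

\begin{proposition}\label{shift}
If $L$ is almost flag, then every system $M$ on $L*\bd\sigma$ extends to $L*\sigma$.
\end{proposition}

\begin{proof}
Let $\nu_1,\dots,\nu_k$ be the three-element minimal non-faces of $L$, and fix a cyclic order on each. For $u\in L$, define a linear order $E_i(u)$ on formal symbols as follows.
\begin{itemize}
\item If $u\cap\nu_i=\emptyset$, it is empty.
\item If $u\cap\nu_i=\{v\}$, it is $s^i_v<t^i_v$.
\item If $u\cap\nu_i=\{v,v'\}$, with $v'$ the successor of $v$, it is $s^i_v<t^i_v=s^i_{v'}<t^i_{v'}$.
\end{itemize}
Let $E(u)$ be the ordered sum of $E_1(u),\dots,E_k(u)$ and a last element $\infty$. Inclusions $u\subseteq w$ induce order embeddings $E(u)\to E(w)$, compatible with composition.

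For $n<\omega$, let $L^n$ be the complex whose faces are the pairs $(u,e)$, where $u\in L$ and $e:E(u)\to\omega$ is strictly increasing with $e(\infty)=n$. The subfaces of $(u,e)$ are given by restriction, and $(u,e)$ is determined by its vertices.

The complex $L^n$ is flag. Indeed, take a set of pairwise adjacent vertices $(v,e_v)$. The vertices $v$ are distinct and pairwise adjacent in $L$. They cannot include a set $\nu_i=\{v,v',v''\}$, for then we would have
$$e_v(s^i_v)<e_{v'}(s^i_{v'})<e_{v''}(s^i_{v''})<e_v(s^i_v)$$
in the cyclic order $v,v',v''$. So they form a face $u$ of $L$. The $e_v$ combine to a strictly increasing function on $E(u)$, since this can be checked on two vertices at a time.

Pull $M$ back to $L^n*\bd\sigma$ along $(u,e)\mapsto u$. By Proposition~\ref{flag}, the pullback extends to a system $M^n$ on $L^n*\sigma$.

Fix a nonprincipal ultrafilter $\U$ on $\omega$. For a finite linear order $E$, let $\U^E$ be its Fubini power on $\omega^E$, with the first coordinate quantified outermost. It concentrates on strictly increasing functions, and restriction along an order embedding $E'\to E$ carries $\U^E$ to $\U^{E'}$. For $u\in L$ and $\tau\subseteq\sigma$, put
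$$N_{u\cup\tau}=\prod_e M^{e(\infty)}_{(u,e)\cup\tau}\Big/\,\U^{E(u)}.$$
The restriction maps make $N$ a diagram on $L*\sigma$, and $M$ embeds in it diagonally.

Fix $w\in L$. The family $(M_v)_{v\in w*\bd\sigma}$ is independent in every factor of $N_{w\cup\sigma}$. List its faces in order of increasing size. By Lemma~\ref{calculus}(2), independence says that, for each $v$, no tuple from the earlier models satisfies a formula over $M_v$ that divides over $M_{\bd v}$. The set of such formulas depends only on $M$. By \L o\'s's theorem, the family is independent in $N_{w\cup\sigma}$. Now apply Corollary~\ref{extend}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ be almost flag. We show that it is amalgamable by induction on the number of its minimal non-faces. If $K$ is flag, use Proposition~\ref{flag}. Otherwise let $\sigma$ be a three-element minimal non-face, and put
$$L=\{u\subseteq V(K)\setminus\sigma:\ u\cup\tau\in K\text{ for all }\tau\subsetneq\sigma\}.$$
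If $u\subseteq V(K)\setminus\sigma$ is not in $L$, then some $u\cup\tau$ contains a minimal non-face $\nu$ of $K$, and already $u\cap\nu\notin L$. So $L$ is almost flag.

By Proposition~\ref{shift}, every system on $K$ extends to $K'=K\cup(L*\sigma)$. No other minimal non-face of $K$ contains $\sigma$. It follows that the faces of $K'$ are exactly the subsets of $V(K)$ containing none of the other minimal non-faces. So the induction hypothesis applies to $K'$.
\end{proof}

\section{Amalgamation without a base model}

A diagram $D$ on a finite poset $P$ induces a map $|D|:|P|\to|\Mod(T)|$ of classifying spaces, and natural transformations induce homotopies. We call $D$ \emph{null-homotopic} if $|D|$ is homotopic to a constant map. For a complex $K$ we identify $|K^+|$ with $|K|$. The space $|\Mod(T)|$ is connected, and we handle the size of $\Mod(T)$ as in \cite{CCY}.

\begin{theorem}\label{obstruction}
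A system on an almost flag complex has an amalgam if and only if it is null-homotopic.
\end{theorem}

A based system is always null-homotopic, so this extends the positive part of Theorem~\ref{main}.

\subsection{Preliminaries on non-evasive complexes}

A complex is \emph{non-evasive} if it is a single vertex, or if it has a vertex whose link and whose deletion are both non-evasive. Cones are non-evasive, and non-evasive complexes are collapsible \cite{KSS}. The barycentric subdivision of a collapsible complex is non-evasive \cite{We}.

\begin{lemma}\label{nonevasive}
If $R$ and $L$ are almost flag and $L$ is non-evasive, then every system on $R*L$ has an amalgam.
\end{lemma}

\begin{proof}
First note that a system on an almost flag complex $K$ has an amalgam if and only if it has a section over $K$. Given a section, use Theorem~\ref{main} and Lemma~\ref{basic}(3). Given an amalgam, choose a model $M_x\supseteq M_\emptyset$ independent from it over $M_\emptyset$, and use Corollary~\ref{extend}.

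We use induction on $|V(L)|$, for all $R$ at once. If $L$ is a vertex, Theorem~\ref{main} and Lemma~\ref{basic}(3) apply. Otherwise write $L=L_0\cup(w*L')$, where the deletion $L_0$ and the link $L'$ are non-evasive. By induction there is a section over $R*L_0$. Together with the given system, it yields a system on $(\bd\{x,w\}*R)*L'$. By induction again, this has an amalgam, so it extends to $\{x,w\}*R*L'$. We now have a section over $R*L$.
\end{proof}

Next we realize continuous maps by diagrams, without subdividing the complex on which a diagram is already given.

\begin{lemma}\label{approx}
Let $K\subseteq L$ be complexes, let $D$ be a diagram on $K$, and let $F:|L|\to|\Mod(T)|$ extend $|D|$. Then there are
\begin{enumerate}
\item a complex $W$ containing $K$ as an induced subcomplex,
\item a monotone homotopy equivalence $r:W^+\to L^+$ which is the identity on $K^+$, and
\item a diagram $N$ on $W$ extending $D$, with $|N|\simeq F\circ|r|$ relative to $|K|$.
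\end{enumerate}
If $K$ is almost flag and $L$ is a cone, then $W$ can be taken almost flag and non-evasive.
\end{lemma}

\begin{proof}
Let $K_i$ and $L_i$ be the $i$th barycentric subdivisions. The faces of $L_{i+1}$ are the chains in $L_i^+$. Iterating the map that sends a chain to its largest member gives homotopy equivalences $\mu_i:L_i^+\to L^+$. By simplicial approximation, in the form given by Kan's functor $\mathrm{Ex}^\infty$ \cite{Kan}, there are $k\geq 1$ and a diagram $N$ on $L_k$ such that $N=D\circ\mu_k$ on $K_k$ and $|N|\simeq F\circ|\mu_k|$ relative to $|K_k|$.

Regard the $K_i$ as having disjoint vertex sets. Let $\Cyl(K_i)$ be the complex of all $u\cup c$ such that $u\in K_i$, $c\in K_{i+1}$, and $u$ is contained in every member of the chain $c$. It collapses onto $K_{i+1}$. Put
$$W=\Cyl(K_0)\cup\dots\cup\Cyl(K_{k-1})\cup L_k.$$
Let $r=\mu_k$ on $L_k$. On $\Cyl(K_i)$, let $r(u\cup c)=\mu_i(\max c)$ if $c\neq\emptyset$, and $r(u)=\mu_i(u)$. Extend $N$ by $D\circ r$ on the cylinders. Then (1)--(3) hold.

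A set of pairwise adjacent vertices of $W$ lies in $L_k$ or in a single cylinder. It is a face, unless it lies entirely in $K$ and is a non-face there. So $W$ is almost flag if $K$ is.

Finally, let $L$ be a cone, so that $L_k$ is non-evasive. Delete the vertices of $K_0$, then those of $K_1$, and so on up to $K_{k-1}$. It is enough to show that each link met in this process is non-evasive. For $t\in K_i^+$ and $V_0\subseteq V(K_i)\setminus t$, put
$$\Lambda(t,V_0)=\{u\cup c:\ u\subseteq V_0,\ c\in K_{i+1},\ t\cup u\cup c\in\Cyl(K_i)\}.$$
The links in question have the form $\Lambda(\{v\},V_0)$. If no $v'\in V_0$ is a vertex of $\Lambda(t,V_0)$, this complex consists of the chains of faces containing $t$, and it is a cone. Otherwise such a vertex $v'$ has link $\Lambda(t\cup v',V_0\setminus v')$ and deletion $\Lambda(t,V_0\setminus v')$. So every $\Lambda(t,V_0)$ is non-evasive, by induction on $|V_0|$.
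\end{proof}

\subsection{Proof of Theorem~\ref{obstruction}}

An amalgam gives a natural transformation to a constant diagram, and hence a null-homotopy.

Conversely, let $M$ be a null-homotopic system on an almost flag complex $K$. Then $|M|$ extends to the cone over $K$. By Lemma~\ref{approx}, $M$ extends to a diagram on a non-evasive almost flag complex $W$. The faces of $K$ inside any face of $W$ form a simplex, so Corollary~\ref{extend} extends $M$ to a system on $W$. That system has an amalgam by Lemma~\ref{nonevasive}, and its restriction to $V(K)$ is an amalgam of $M$. \qed

\medskip

A null-homotopy can a priori be arbitrarily complicated. The theorem bounds its complexity, with the following consequence.

\begin{corollary}\label{ultra}
Let $P$ be a finite poset. Any ultraproduct of null-homotopic diagrams on $P$ is null-homotopic.
\end{corollary}

\begin{proof}
The complex $K$ of chains in $P$ is flag, and $\max:K^+\to P$ is a homotopy equivalence. Let $D$ be null-homotopic. Lemma~\ref{thicken}, with all $A_u$ empty, gives a system $M$ on $K$ inside an iterated ultrapower $N$ of $D\circ\max$. Then $M$ is null-homotopic, so it has an amalgam. Thus there are natural transformations
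$$D\circ\max\ \longrightarrow\ N\ \longleftarrow\ M\ \longrightarrow\ \text{a constant diagram}.$$
The existence of such a zigzag is preserved by ultraproducts, and it implies that $D$ is null-homotopic.
\end{proof}

\begin{remark}\label{closed}
Let $f$ be a closed independent set-functor over $A$, in the sense of \cite{GKK}, whose domain is almost flag. Name $A$ by constants. Then $f$ extends to a simplex if and only if it embeds naturally in a null-homotopic diagram of models. One direction uses a constant diagram. For the other, Lemma~\ref{thicken} enlarges $f$ to a null-homotopic system, and we take algebraic closures of the vertices of $f$ in an amalgam.
\end{remark}

\section{The homotopy groups are compact}

In this section we extend the $G$-compactness of simple theories to all dimensions.

\begin{theorem}\label{compact}
For every $n\geq 1$, the group $\pi_n|\Mod(T)|$ carries a compact Hausdorff group topology, which is metrizable if $T$ is countable. Up to free homotopy, each of its elements is represented by a system on $\Sigma_{n+1}$.
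\end{theorem}

Since an infinite compact Hausdorff group has at least $2^{\aleph_0}$ elements, we get the following. It contrasts with the dense circular order, whose classifying space is $\mathbb{CP}^\infty$ \cite{CY}.

\begin{corollary}
If $T$ is simple, then every countable homotopy group of $|\Mod(T)|$ is finite. In particular, $|\Mod(T)|$ is not homotopy equivalent to $\mathbb{CP}^\infty$ or to a sphere.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{compact}]
Put $K=\Sigma_n$. Fix a system $M$ on $K$ with empty base and with models of size at most $|T|$. A \emph{cocone} is a model with compatible elementary embeddings of all the $M_u$; no independence is required. Fix one cocone $M_0$, use it as the base point, and write $\pi_n=\pi_n(|\Mod(T)|,M_0)$.

Let $Z$ be the set of complete types of the tuple $(M_u)_{u\in K^+}$ in cocones. It is a closed subset of a Stone space. We will exhibit $\pi_n$ as a Hausdorff quotient of $Z$.

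Let $P_k$ be the poset $K^+\cup\{\top_0,\dots,\top_k\}$, where the $\top_i$ are incomparable and lie above $K^+$. Then $|P_1|$ is the suspension of $|K|$, an $n$-sphere. A cocone of type $q$ gives a diagram on $P_1$, with $M_0$ at $\top_0$, and hence an element $c(q)\in\pi_n$. This depends only on $q$, since two cocones of the same type embed in a common one.

\begin{claim}\label{onto}
The map $c:Z\to\pi_n$ is surjective.
\end{claim}

\begin{proof}[Proof of Claim]
Represent $\gamma\in\pi_n$ by a map on the cone over $|K|$ which is constant, with value $M_0$, on $|K|$. Lemma~\ref{approx} gives a non-evasive almost flag complex $W\supseteq K$ and a diagram $N$ on $W$ with constant value $M_0$ on $K$. Form the poset $W^+\cup\{\top_0\}$, where $\top_0$ lies above $K^+$. It has the homotopy type of an $n$-sphere, and $N$, with $M_0$ at $\top_0$, represents $\gamma$.

Using the embeddings $M_u\to M_0$, Corollary~\ref{extend} extends $M$ to a system $M'$ on $W$ inside an iterated ultrapower $N^*$. The natural transformations $N\to N^*\leftarrow M'$ extend to $\top_0$, where both are the diagonal embedding of $M_0$. So $M'$, with $M_0$ at $\top_0$, also represents $\gamma$.

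By Lemma~\ref{nonevasive}, $M'$ has an amalgam. Put its largest model at a new point $\top_1$ above all of $W^+$. The cone $W^+\cup\{\top_1\}$ is contractible, so inside it we may replace the disc $|W|$ by the disc $|K^+\cup\{\top_1\}|$, relative to $|K|$. Hence $\gamma=c(q)$, where $q$ is the type of this cocone.
\end{proof}

\begin{claim}\label{word}
For every group word $t$, the set
$$\{(q_1,\dots,q_k)\in Z^k:\ t(c(q_1),\dots,c(q_k))=1\}$$
is closed.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\alpha_i\in\pi_n(|P_k|,\top_0)$ be the class of the sphere $K^+\cup\{\top_0,\top_i\}$. By simplicial approximation, there are a triangulated $n$-sphere $Q$ and a monotone map $g:Q^+\to P_k$ representing $t(\alpha_1,\dots,\alpha_k)$ up to free homotopy. Cocones of types $q_1,\dots,q_k$ give a diagram $D$ on $P_k$, and the equation holds if and only if $D\circ g$ is null-homotopic.

Let $(q_1,\dots,q_k)$ be an ultrafilter limit of tuples satisfying the equation, and let $D^*$ be the ultraproduct of the corresponding diagrams. By Corollary~\ref{ultra}, $D^*\circ g$ is null-homotopic. Through the diagonal embeddings, $D^*(\top_i)$ is a cocone of type $q_i$ for $1\leq i\leq k$. The diagram $D$ built from these cocones maps naturally to $D^*$. So $D\circ g$ is null-homotopic too.
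\end{proof}

Give $\pi_n$ the quotient topology from $Z$. By Claim~\ref{word}, the relation $c(q_1)=c(q_2)$ is closed, so $\pi_n$ is compact Hausdorff. The graph of $(g,h)\mapsto gh^{-1}$ is the image of a closed subset of $Z^3$, so it is closed, and this operation is continuous. If $T$ is countable then $Z$ is metrizable, and so is its Hausdorff quotient.

Finally, write $\Sigma_{n+1}=\bd\{p_0,p_1\}*K$. The map $\Sigma_{n+1}^+\to P_1$ that fixes $K^+$ and sends the faces containing $p_i$ to $\top_i$ is a homotopy equivalence. So $c(q)$ is represented by a diagram on $\Sigma_{n+1}$, and hence by a system, by Lemma~\ref{thicken}.
\end{proof}

\begin{remark}
The topology does not depend on the choice of the system $M$ inside $M_0$. Given two choices, with maps $c$ and $c'$, apply the argument of Claim~\ref{word} to two copies of $P_1$ joined at $\top_0$. It shows that $\{(q,q'):c(q)=c'(q')\}$ is closed, so the identity map is a homeomorphism.
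\end{remark}

\section{What the homology groups measure}

We now apply the construction of \cite[Section 1]{GKK} to systems of models. An \emph{$n$-simplex} is a system with empty base on a simplex $s\subseteq\omega$ with $|s|=n+1$. Its boundary is the alternating sum of its restrictions to the $n$-element subsets of $s$. Let $H_n^{\mathrm{mod}}(T)$ be the homology of the resulting complex of free abelian groups.

\begin{proposition}\label{comparison}
$H_n^{\mathrm{mod}}(T)\cong H_n(|\Mod(T)|;\mathbb{Z})$ for every $n$.
\end{proposition}

\begin{proof}
Let $X$ be the cell complex with one cell for each simplex, so that $H^{\mathrm{mod}}_n(T)=H_n(X)$. Sending each simplex to its largest model is a diagram on the face poset of $X$, and gives a map $\lambda:X\to|\Mod(T)|$.

The cells of $X$ are embedded simplices, although two of them may have the same vertices. Call such a cell complex \emph{regular}. Lemma~\ref{thicken}, Corollary~\ref{extend} and the construction of $W$, $r$ and $N$ in Lemma~\ref{approx} apply to finite regular complexes with the same proofs. A system on such a complex defines a map to $X$ once its vertices are labeled by natural numbers, distinct on each face.

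Every homology class of $|\Mod(T)|$ is carried by a map from a finite complex. By Lemmas~\ref{approx} and~\ref{thicken}, we may assume that this map is given by a system. So $\lambda_*$ is surjective.

Suppose that a cycle $z$, supported on a finite subcomplex $X_0\subseteq X$, is killed by $\lambda_*$. Then $\lambda\restriction X_0$ extends to a finite regular complex $L\supseteq X_0$ in which $z$ bounds. (Attach finitely many cells, triangulate, and join $X_0$ to its subdivision by cylinders as in Lemma~\ref{approx}.) Lemma~\ref{approx} and Corollary~\ref{extend} extend the system on $X_0$ to a regular complex $W$ in which $z$ bounds. Giving the new vertices unused labels extends $X_0\to X$ to a map $W\to X$. So $z$ bounds in $X$.
\end{proof}

The hypothesis of the next theorem holds whenever $T$ eliminates hyperimaginaries and $\acl^{eq}(\emptyset)$ has been named. This is the setting in which \cite{GKK} studies strong types.

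\begin{theorem}\label{measure}
Suppose that $T$ is simple with trivial Lascar group, and let $n\geq 1$. The following are equivalent:
\begin{enumerate}
\item $H_i^{\mathrm{mod}}(T)=0$ for $1\leq i\leq n$;
\item every system on an almost flag complex of dimension at most $n$ has an amalgam;
\item every system on $\Sigma_i$, for $i\leq n+1$, has an amalgam.
\end{enumerate}
When they hold, $H_{n+1}^{\mathrm{mod}}(T)\cong\pi_{n+1}|\Mod(T)|$ is a compact abelian group. In particular, $H_2^{\mathrm{mod}}(T)$ is always compact.
\end{theorem}

\begin{proof}
By \cite[Theorem 3.5]{CCY}, the fundamental group of $|\Mod(T)|$ is the Lascar group, so the space is simply connected. By Proposition~\ref{comparison} and the Hurewicz theorem, (1) says that it is $n$-connected. In that case every map into it from a complex of dimension at most $n$ is null-homotopic, and Theorem~\ref{obstruction} gives (2). Clearly (2) implies (3). By Theorem~\ref{compact}, (3) implies that $\pi_i|\Mod(T)|$ is trivial for $1\leq i\leq n$. The last statements follow from the Hurewicz theorem and Theorem~\ref{compact}.
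\end{proof}

\section{Examples}

In this section we show that neither hypothesis of Theorem~\ref{obstruction} can be dropped.

\begin{example}\label{cliquefree}
Suppose that $K$ has a minimal non-face $\nu$ with $r\geq 4$ elements. Let $T_r$ be the theory of the generic $(r-1)$-uniform hypergraph with no complete subhypergraph on $r$ vertices. It is simple, it eliminates quantifiers, and $A\ind_C B$ holds exactly when $A\cap B\subseteq C$ \cite{Hr2, Co}. We recall why $\bd\nu$ is not amalgamable in $T_r$ (compare \cite{Ul}). Since $\bd\nu$ is an induced subcomplex of $K$, this completes the proof of Theorem~\ref{main}.

Call a hypergraph \emph{allowed} if it has no complete subhypergraph on $r$ vertices. Given an allowed $B$, adjoin a new vertex for each allowed one-point extension of each finite subset of $B$, with no further edges. The result is allowed: two new vertices lie in no common edge, and a complete subhypergraph with one new vertex lies in the corresponding one-point extension. Iterating $\omega$ times gives a model $F(B)$ of $T_r$. The operation $F$ preserves inclusions and intersections.

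For $u\subsetneq\nu$, let $B_u$ be the hypergraph on $u$ in which $u$ is an edge if $|u|=r-1$. Then $M_u=F(B_u)$ is a based system on $\bd\nu$. An amalgam would contain a complete hypergraph on $\nu$.

This failure is invisible to homotopy. For a fixed model $M_0$, the natural embeddings $N\to F(N\sqcup M_0)\leftarrow M_0$ show that $|\Mod(T_r)|$ is contractible. For $r=4$ this accounts for the behavior noticed in \cite{GKK}: homology detects only almost flag problems, and the boundary of a tetrahedron is not one of them.
\end{example}

\begin{example}
Let $m\geq 4$ be even, and let $U_m$ be the parity theory of \cite{KKT}, also discussed in \cite{GKK}. It is the theory of the generic $m$-uniform hypergraph $R$ in which every $(m+1)$-element set contains an even number of edges. It eliminates quantifiers and has $SU$-rank $1$, and independence is again disjointness over the base. Regard hypergraphs as cochains modulo $2$. Then the condition says that $R$ is a coboundary, and the coboundary $\delta G$ of a random $(m-1)$-uniform hypergraph $G$ is almost surely a model.

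Take disjoint countably infinite sets $X_v$, one for each vertex $v$ of $\Sigma_m$, and a random $G$ on their union. Fix a maximal face $u_0$ of $\Sigma_m$. Let $\epsilon$ be the hypergraph whose edges are the transversals of $(X_v)_{v\in u_0}$. Put $R=\delta G+\epsilon$, and let $M_u$ be its restriction to $\bigcup_{v\in u}X_v$.

On $M_u$, the cochain $\epsilon$ is zero unless $u=u_0$. On $M_{u_0}$, it is the coboundary of the hypergraph of transversals over an $(m-1)$-element subset of $u_0$. So almost surely every $M_u$ is a model of $U_m$, and $M$ is a system on $\Sigma_m$ with empty base.

Choose points $c_v\in X_v$. The number of maximal faces $u$ for which $\{c_v:v\in u\}$ is an edge is odd, because $\delta G$ contributes an even number and $\epsilon$ contributes one. Inside a single model this number is even. So $M$ has no amalgam, and by Theorem~\ref{obstruction} it represents a nonzero element of $\pi_{m-1}|\Mod(U_m)|$.
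\end{example}

\begin{thebibliography}{99}

\bibitem{CCY} T. Campion, G. Cousins and J. Ye, Classifying spaces and the Lascar group, \emph{J. Symbolic Logic} 86 (2021), 1396--1431.

\bibitem{CY} T. Campion and J. Ye, Non-trivial higher homotopy of first-order theories, \emph{J. Symbolic Logic} 91 (2026); arXiv:2306.12011.

\bibitem{Co} G. Conant, An axiomatic approach to free amalgamation, \emph{J. Symbolic Logic} 82 (2017), 648--671.

\bibitem{DKM} T. de Piro, B. Kim and J. Millar, Constructing the hyperdefinable group from the group configuration, \emph{J. Math. Logic} 6 (2006), 121--139.

\bibitem{GKK} J. Goodrick, B. Kim and A. Kolesnikov, Amalgamation functors and homology groups in model theory, arXiv:1105.2921.

\bibitem{GKK2} J. Goodrick, B. Kim and A. Kolesnikov, Homology groups of types in stable theories and the Hurewicz correspondence, \emph{Ann. Pure Appl. Logic} 168 (2017); arXiv:1412.3864.

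\bibitem{Hr2} E. Hrushovski, Pseudo-finite fields and related structures, in \emph{Model theory and applications}, Quad. Mat. 11 (2002), 151--212.

\bibitem{Hr} E. Hrushovski, Groupoids, imaginaries and internal covers, \emph{Turkish J. Math.} 36 (2012), 173--198.

\bibitem{KSS} J. Kahn, M. Saks and D. Sturtevant, A topological approach to evasiveness, \emph{Combinatorica} 4 (1984), 297--306.

\bibitem{Kan} D. M. Kan, On c.s.s. complexes, \emph{Amer. J. Math.} 79 (1957), 449--476.

\bibitem{KKT} B. Kim, A. Kolesnikov and A. Tsuboi, Generalized amalgamation and $n$-simplicity, \emph{Ann. Pure Appl. Logic} 155 (2008), 97--114.

\bibitem{KP} B. Kim and A. Pillay, Simple theories, \emph{Ann. Pure Appl. Logic} 88 (1997), 149--164.

\bibitem{Sh} S. Shelah, \emph{Classification theory and the number of non-isomorphic models}, second edition, North-Holland, 1990.

\bibitem{Ul} D. Ulrich, Amalgamation and Keisler's order, arXiv:1811.09902.

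\bibitem{Wa} F. O. Wagner, \emph{Simple theories}, Kluwer, 2000.

\bibitem{We} V. Welker, Constructions preserving evasiveness and collapsibility, \emph{Discrete Math.} 207 (1999), 243--255.

\end{thebibliography}

\end{document}
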